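\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CBC}{\textsf{CBC}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}

\title{An Explicit Lipschitz Selector that is not Competitive\\ for Convex Body Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Steiner point is both a Lipschitz selector and a competitive algorithm for nested convex body chasing. Argue, Gupta, and Molinaro showed that the first property does not imply the second, whether distances between sets are measured by the Hausdorff metric or by its $L_p$ version for any $p>1$. We give a short proof of their theorem. Our selector has a one-line formula: near the unit ball, it shifts the Steiner point of $K$ by a small multiple of the distance from $K$ to $-K$. The requests on which it fails come from deleting the points of a fine grid from the outside in. The proof needs no packing argument, no quantitative estimates for spherical caps, and no extension of a partial selector. It works in every dimension $d\ge2$ and gives a Lipschitz constant arbitrarily close to that of the Steiner point.
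\end{abstract}

\section{Introduction}

Convex body chasing (\CBC) is the following online problem. An algorithm starts at the origin of $\R^d$ and is shown convex sets $K_1,K_2,\dots$, one at a time. It must move into each set before seeing the next, and it pays the distance it travels. It is \emph{competitive} if its cost is always within a fixed factor of the cheapest way to serve the same requests offline. In \emph{nested} \CBC{} the requests satisfy $K_1\supseteq K_2\supseteq\cdots$.

A \emph{selector} is a rule $s$ that picks a point $s(K)\in K$ from every nonempty compact convex set $K$. It defines a memoryless algorithm, which answers $K_t$ with $s(K_t)$. The standard example is the Steiner point $\st(K)$. It is competitive for nested \CBC~\cite{BKLLS}, and no selector has a smaller Lipschitz constant for the Hausdorff metric~\cite{PY}.

Argue, Gupta, and Molinaro~\cite{AGM}, answering a question of Bukh, showed that being Lipschitz does not suffice for being competitive. Write $D_p$ for the $L_p$ distance between support functions, so that $D_\infty$ is the Hausdorff metric. For $p\in(1,\infty]$, $d>\frac{4p-1}{p-1}$ and $\eps>0$, they construct a non-competitive selector that is $(5d+\eps)$-Lipschitz for $D_p$ \cite[Theorems 1.1 and 3.3]{AGM}. We give a simpler proof, which also improves the dimension and the constant.

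\begin{theorem}\label{thm:intro}
Let $p\in(1,\infty]$, $d\ge2$ and $\eps>0$. Then some selector in $\R^d$ is $(d+\eps)$-Lipschitz for $D_p$ and fails to be competitive for nested \CBC.
\end{theorem}

The statement is false if $p=1$ or $d=1$ (Appendix~\ref{app:sharp}), so it covers every possible pair $(p,d)$. The proof has two steps.
\begin{enumerate}
\item Find a nested sequence in which every second set is centrally symmetric, while the \emph{asymmetries} $D_p(K,-K)$ of the other sets have a large sum (Section~\ref{sec:sequence}).
\item Add to the Steiner point a small multiple of $D_p(K,-K)\,e_1$, switched off when $K$ is far from the unit ball (Section~\ref{sec:selector}). This selector returns to the origin at every symmetric request, so it pays for each asymmetry separately.
\end{enumerate}

\subsection{Related work}

The chasing problem is due to Friedman and Linial~\cite{FL}. Competitive algorithms in all dimensions were found first for nested instances~\cite{BBEKU} and then in general~\cite{BLLS}. Variants of the Steiner point achieve ratio $O(d)$~\cite{AGGT,Sellke}, and a recent preprint of Christianson~\cite{Chr} gives a matching lower bound for the general problem. Nested Euclidean instances admit ratio $O(\sqrt{d\log d})$~\cite{BKLLS}.

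The only earlier construction of a non-competitive Lipschitz selector that we know is that of~\cite{AGM}. It estimates the area of a cap and the $D_p$ effect of removing one, packs infinitely many disjoint caps of tuned sizes into the sphere, and defines a selector on the resulting sequence of bodies. It then extends this selector to all bodies using infinitely many bump functions and an inequality of Vitale~\cite{Vitale} between $D_p$ and $D_\infty$. Here, one application of H\"older's inequality to a telescoping sum replaces the cap estimates and the packing. There is nothing to extend, since our selector is defined without reference to the requests, and its Lipschitz bound is just the triangle inequality.

Several ideas are borrowed. From~\cite{AGM} we take the plan of modifying the Steiner point only near the ball, the use of symmetric sets to pin it at the origin, and the observation (in a footnote to their Section~2) that small cuts make $D_p/D_1$ large. Telescoping the $D_1$ distances is due to Bubeck et al.~\cite{BKLLS}. Their lower bound on the movement of the Steiner point also uses many small cuts, each affecting a limited set of directions. Nested planar convex sets whose consecutive Hausdorff distances have infinite sum were constructed by Bolte, Daniilidis, Ley, and Mazet~\cite[Lemma~35]{BDLM} for a different purpose. Finally, Lemma~\ref{lem:ball} is a weak form of Vitale's comparison, which we prove directly.

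\subsection{Definitions and notation}

Let $B$ be the closed Euclidean unit ball of $\R^d$, let $\sigma$ be the uniform probability measure on its boundary $S^{d-1}$, and let $\cK^d$ be the family of nonempty compact convex sets. A set $K$ is \emph{symmetric} if $K=-K$. The \emph{support function} $h_K(y):=\max_{x\in K}\ip{x}{y}$ is subadditive and positively homogeneous on $\R^d$, and $K\subseteq K'$ if and only if $h_K\le h_{K'}$. For $p\in[1,\infty]$ put
\[
D_p(K,K'):=\|h_K-h_{K'}\|_{L_p(\sigma)}.
\]
These are metrics on $\cK^d$, they satisfy $D_1\le D_p$, and $K\mapsto-K$ is an isometry for each of them. A selector $s:\cK^d\to\R^d$ is \emph{$L$-Lipschitz for $D_p$} if $\|s(K)-s(K')\|\le L\,D_p(K,K')$ for all $K,K'$. We use the notion of competitiveness from~\cite{AGM}.

\begin{definition}
The \emph{movement} of a selector $s$ on a sequence $K_1,K_2,\dots$ is $\sum_t\|s(K_t)-s(K_{t+1})\|$. The selector is \emph{competitive} if its movement is uniformly bounded over all sequences $B\supseteq K_1\supseteq K_2\supseteq\cdots$ in $\cK^d$.
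\end{definition}

The \emph{Steiner point} is
\[
\st(K):=d\int_{S^{d-1}}y\,h_K(y)\,d\sigma(y).
\]
The one result that our proof imports is the classical fact that $\st(K)\in K$ for all $K\in\cK^d$; see~\cite{Schneider} or~\cite[Section~2]{BKLLS}. The formula shows that $\st(-K)=-\st(K)$ and that $\st$ is $d$-Lipschitz for $D_1$. Hence its least Lipschitz constant for $D_p$, which we call $\lambda_p$, is at most $d$.

\section{A nested sequence with large total asymmetry}\label{sec:sequence}

We show that any amount of asymmetry fits between two concentric balls.

\begin{proposition}\label{prop:sequence}
Let $p\in(1,\infty]$, $d\ge2$, $0<a<b$ and $M>0$. There is a finite sequence
\[
bB\supseteq Q_1\supseteq P_1\supseteq Q_2\supseteq P_2\supseteq\dots\supseteq Q_N\supseteq P_N=aB
\]
in $\cK^d$ such that every $P_i$ is symmetric and $\sum_{i=1}^N D_p(Q_i,-Q_i)\ge M$.
\end{proposition}

The sets are convex hulls of $aB$ and points of a fine grid. We repeatedly delete an outermost point, which can break the symmetry, and then its antipode, which restores it.

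\begin{proof}
Let $0<\eta<\min\{a,b-a\}$ and consider the grid $\frac{\eta}{\sqrt d}\Z^d$, whose cells have diameter $\eta$. List the grid points of $bB\setminus aB$ as $\pm x_1,\dots,\pm x_N$, with $\|x_1\|\ge\dots\ge\|x_N\|$. Define
\[
P_i:=\conv\big(aB\cup\{\pm x_j:j>i\}\big)\quad(0\le i\le N),
\qquad
Q_i:=\conv\big(P_i\cup\{x_i\}\big)\quad(1\le i\le N).
\]
These sets are nested as required, and each $P_i$ is symmetric.

A point of norm less than $r-\eta$ lies in a cell whose corners all have norm less than $r$. So, for $r>\eta$, a closed convex set that contains all grid points of norm less than $r$ contains $(r-\eta)B$. This applies to $P_0$ with $r=b$ and to $P_i$ with $r=\|x_i\|$. Thus on $S^{d-1}$ we have
\begin{equation}\label{eq:inner}
h_{P_0}\ge b-\eta
\qquad\text{and}\qquad
h_{P_i}\ge\|x_i\|-\eta>0\quad(1\le i\le N).
\end{equation}

Fix $i\ge1$ and $y\in S^{d-1}$, and compare the two numbers $h_{\pm Q_i}(y)=\max\{h_{P_i}(y),\pm\ip{x_i}{y}\}$. The larger is $h_{P_{i-1}}(y)$. The smaller is $h_{P_i}(y)$, because $h_{P_i}(y)>0$. Therefore $|h_{Q_i}-h_{-Q_i}|=h_{P_{i-1}}-h_{P_i}$, and the $D_1$ asymmetries telescope:
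\begin{equation}\label{eq:telescope}
\sum_{i=1}^N D_1(Q_i,-Q_i)=\int_{S^{d-1}}(h_{P_0}-h_{P_N})\,d\sigma\ \ge\ b-a-\eta.
\end{equation}
Moreover, the two numbers differ only if $|\ip{x_i}{y}|>h_{P_i}(y)$. By~\eqref{eq:inner} and $\|x_i\|>a$, this forces $|\ip{x_i}{y}|/\|x_i\|>1-\eta/a$. So $h_{Q_i}-h_{-Q_i}$ vanishes outside a set of measure
\[
\mu_\eta:=\sigma\big(\{y\in S^{d-1}:|y_1|>1-\eta/a\}\big),
\]
and H\"older's inequality gives $D_1(Q_i,-Q_i)\le\mu_\eta^{1-1/p}\,D_p(Q_i,-Q_i)$. Together with~\eqref{eq:telescope}, this yields
\[
\sum_{i=1}^N D_p(Q_i,-Q_i)\ \ge\ \frac{b-a-\eta}{\mu_\eta^{1-1/p}}.
\]
As $\eta\to0$ we have $\mu_\eta\to\sigma(\{\pm e_1\})$, which is $0$ because $d\ge2$. Since $p>1$, the right side exceeds $M$ for small $\eta$.
\end{proof}

\section{The selector}\label{sec:selector}

Set $\delta:=3^{-d-2}$. We first check that the sets within $D_1$ distance $\delta$ of the ball leave room to move the Steiner point.

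\begin{lemma}\label{lem:ball}
If $K\in\cK^d$ and $D_1(K,B)\le\delta$, then $K\supseteq\frac13B$.
\end{lemma}

\begin{proof}
Let $f(z):=\big|h_K(z)-\|z\|\big|$. By homogeneity, the average of $f$ on the sphere $rS^{d-1}$ is $rD_1(K,B)$, so its average on $\frac32B$ is at most $\frac32\delta$. Fix a unit vector $u$ and let $Z$ be uniform in $\frac12B$. By subadditivity,
\[
h_K(u)\ \ge\ h_K(u+Z)-h_K(Z)\ \ge\ \|u+Z\|-\tfrac12-\big(f(u+Z)+f(Z)\big).
\]
We have $\E\|u+Z\|\ge\|u+\E Z\|=1$. The balls $u+\frac12B$ and $\frac12B$ have disjoint interiors, and each occupies a $3^{-d}$ fraction of $\frac32B$. Hence $\E[f(u+Z)+f(Z)]\le3^d\cdot\frac32\delta=\frac16$. Taking expectations gives $h_K(u)\ge1-\frac12-\frac16=\frac13$.
\end{proof}

We can now prove Theorem~\ref{thm:intro} in a more precise form. It is enough to treat $\eps\le1$.

\begin{theorem}[Precise form of Theorem~\ref{thm:intro}]\label{thm:main}
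Let $p\in(1,\infty]$, $d\ge2$ and $\eps\in(0,1]$. Writing $t_+=\max\{t,0\}$, define
\begin{equation}\label{eq:selector}
s(K):=\st(K)+\eps\cdot\min\Big\{\tfrac12D_p(K,-K),\ \big(\delta-D_1(K,B)\big)_+\Big\}\cdot e_1 .
\end{equation}
Then $s$ is a selector on $\cK^d$, it is $(\lambda_p+\eps)$-Lipschitz for $D_p$, and it has infinite movement on some nested sequence in $B$.
\end{theorem}

\begin{proof}
\textbf{Selector.} If $D_1(K,B)\ge\delta$, then $s(K)=\st(K)\in K$. Otherwise $\|\st(K)\|=\|\st(K)-\st(B)\|\le d\delta$. Then $\|s(K)\|\le(d+1)\delta\le\frac13$, and $s(K)\in K$ by Lemma~\ref{lem:ball}.

\medskip\noindent
\textbf{Lipschitz.} By the triangle inequality,
\[
|D_p(K,-K)-D_p(K',-K')|\le2D_p(K,K'),
\qquad
|D_1(K,B)-D_1(K',B)|\le D_p(K,K').
\]
So both entries of the minimum in~\eqref{eq:selector} are $1$-Lipschitz for $D_p$, and so is the minimum. Hence $s$ is $(\lambda_p+\eps)$-Lipschitz.

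\medskip\noindent
\textbf{Non-competitive.} Pick radii $1=r_0>r_1>r_2>\cdots$, all greater than $1-\delta/2$. Apply Proposition~\ref{prop:sequence} with $(a,b,M)=(r_{k+1},r_k,1)$ for each $k\ge0$, and concatenate the results. We get
\[
B\supseteq Q_1\supseteq P_1\supseteq Q_2\supseteq P_2\supseteq\dots\supseteq(1-\delta/2)B,
\qquad
\sum_iD_p(Q_i,-Q_i)=\infty,
\]
with every $P_i$ symmetric, so that $s(P_i)=0$. Both neighbors of $Q_i$ in this sequence are symmetric, so we are free to replace $Q_i$ by $-Q_i$. We may therefore assume that $\ip{\st(Q_i)}{e_1}\ge0$ for all $i$.

On the sphere $h_{Q_i}$ takes values in $[1-\delta/2,1]$, so $\frac12D_p(Q_i,-Q_i)\le\delta/4$ and $\delta-D_1(Q_i,B)\ge\delta/2$. For $K=Q_i$ the minimum in~\eqref{eq:selector} thus equals its first entry, and
\[
\sum_i\|s(Q_i)-s(P_i)\|\ \ge\ \sum_i\ip{s(Q_i)}{e_1}\ \ge\ \frac\eps2\sum_iD_p(Q_i,-Q_i)\ =\ \infty.\qedhere
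\]
\end{proof}

The ratio of online to offline cost is unbounded as well. Follow a long prefix of this sequence with the request $\{e_1/2\}$. The instance is still nested and has offline cost $\frac12$, while the cost of $s$ is arbitrarily large. Note also that for the Hausdorff metric the constant $\lambda_\infty+\eps$ is within $\eps$ of the best that any selector achieves~\cite{PY}.

\appendix

\section{The cases $p=1$ and $d=1$}\label{app:sharp}

The following fact is not used above. It shows that the range of parameters in Theorem~\ref{thm:intro} cannot be enlarged. The argument is the one given for $p=1$ in~\cite{BKLLS,AGM}.

\begin{fact}
If $p=1$ or $d=1$, then every selector that is Lipschitz for $D_p$ is competitive.
\end{fact}

\begin{proof}
When $d=1$, the measure $\sigma$ consists of two atoms of mass $\frac12$, so $D_p\le2D_1$. In either case, then, the selector $s$ is $L$-Lipschitz for $D_1$ for some $L$. For $B\supseteq K_1\supseteq\dots\supseteq K_T$ we obtain
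\[
\sum_{t<T}\|s(K_t)-s(K_{t+1})\|\ \le\ L\int_{S^{d-1}}(h_{K_1}-h_{K_T})\,d\sigma\ \le\ L,
\]
using $h_{K_1}(y)\le1$ and $h_{K_T}(y)+h_{K_T}(-y)\ge0$ on the sphere.
\end{proof}

\end{document}
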